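\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda_{\mathrm a}}
\newcommand{\lo}{\lambda_{\mathrm a,0,0}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\allowdisplaybreaks

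\begin{document}
\begin{center}
{\Large Nonlinear Stability of Objective Structures:\\[1mm] Sharp Criteria and Applications}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schmidt and Steinbach expressed two coercivity constants of the Hessian of an objective structure by a wave vector formula. We prove that the same formula gives the optimal constants of quadratic growth of the full nonlinear energy, uniformly in the period. In particular, every objective structure that is stable in the weaker of their two senses is a local energy minimizer. This covers helical structures, structures without tension and interactions of infinite range. We also determine the dimensions in which minimality extends to large displacements with small gradient, and we show that the decay exponent in our assumptions cannot be lowered.
\end{abstract}

\noindent 2020 {\em Mathematics Subject Classification}. 70C20, 70J25, 74Kxx, 49K40.

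\noindent{\em Key words and phrases.} Objective structures, local minimizers, prestress, nanotubes.

\tableofcontents

\section{Introduction}

An equilibrium of a system of atoms is commonly called stable if the Hessian of the energy is positive. For finitely many atoms, Taylor's formula then gives local minimality. For an infinite system this step needs a proof. Soft modes of long wave-length make the Hessian degenerate, and terms of higher order may take over.

In a stable crystal the Hessian controls the whole discrete gradient, and with it the Taylor remainder. The corresponding stability constant is studied in \cite{HO,BS} and underlies the results on the Cauchy-Born rule in \cite{EM,OT}; see \cite{FT,CDKM} for the variational approach. The objective structures of James \cite{James}, which are the orbits of discrete groups of isometries, also include chains, sheets, helices and nanotubes. These can bend and twist at very little cost.

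Their linear stability theory is due to Schmidt and Steinbach \cite{SS,SSKorn}; see also the phonon analysis in \cite{ADE}. Let the structure be bounded in $d_1$ directions and extended in $d_2=d-d_1$ directions. In \cite{SS} two coercivity constants are introduced. The constant $\la$ refers to the local distance from all infinitesimal rigid motions. The constant $\lo$ refers to a stronger seminorm, which also sees tilting. The main result \cite[Theorem 3.23]{SS} computes both by a wave vector formula. Local minimality is deduced in \cite[Theorem 3.25]{SS} if $\lo>0$, the interaction range is finite and $d_1\in\{0,1,d\}$. This leaves out all tubes and helices, for which $d_1=2$ and $d=3$. As we shall see, it also leaves out every chain or sheet without tension. For zigzag carbon nanotubes of large diameter, unstretched or slightly stretched, local minimality was proved by Friedrich, Mainini, Piovano and Stefanelli \cite{FMPS} through a cell analysis specific to that geometry. We know of no result that covers general objective structures.

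Our main result, Theorem~\ref{thm:main}, closes this gap. For all $d_1$ and $d_2$, the numbers $\la$ and $\lo$ are exactly the optimal constants in the corresponding inequalities for the nonlinear energy. Thus $\la>0$ alone implies local minimality in the uniform norm, and $\lo>0$ implies it in the Lipschitz seminorm. Theorem~\ref{thm:tension} shows that the two conditions differ only by the positivity of a $d_2\times d_2$ tension matrix. One may ask whether $\la>0$ suffices in the Lipschitz seminorm as well. For finite range, Theorem~\ref{thm:lip} shows that this holds for all potentials precisely when $d_1=0$ or $d_2\le1$. Infinite range is admitted in Theorem~\ref{thm:main} under a moment condition whose exponent is sharp by Example~\ref{ex:decay}.

The difficulty lies in the twisting modes. Their gradient is not controlled by either seminorm, and they interact with the prestress. We remove them by a nonlinear change of the displacement. The terms this creates describe torque and lateral buckling, and we bound them by testing the stability assumption with suitably rotated fields. Tilting is controlled by interpolation.

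Several tools are borrowed. The exactly quadratic stress energy comes from rigidity theory \cite{Con,CW}; see \cite{Pow} for infinite frameworks. Fields of local rotations, and the splitting of a deformation into a centre line and a rotated cross-section, are standard for thin bodies \cite{FJM,BG}. We also use discrete forms of Jacobi's ground state transformation and of the inequalities of Korn and Gagliardo-Nirenberg \cite{Nir}, which we prove where they are needed.

\section{Objective structures}

\subsection{Discrete groups and their orbits}

We use the following facts from \cite[Section 2.1]{SS}. In suitable coordinates a discrete group $\G<\mathrm E(d)$ is a subgroup of $\mathrm O(d_1)\oplus\mathcal S$ that projects onto a $d_2$-dimensional space group $\mathcal S$. It has normal subgroups $\T^N\cong\Z^{d_2}$, $N\in m_0\mathbb N$, of finite index, and $\T^{nm_0}$ consists of the $n$th powers of the elements of $\T^{m_0}$. Free generators $t_1,\dots,t_{d_2}$ of $\T^{m_0}$ act on $\R^{d_2}$ as translations by a basis $\tau_1,\dots,\tau_{d_2}$. We write $L(g)$ for the linear part of $g$ and fix representation sets $\CC_N$ of $\G/\T^N$.

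Let $X=\G\cdot x_0\ne\{x_0\}$. We split $x=p+q$ with $p=x^\perp\in\R^{d_1}$ and $q=x^\parallel\in\R^{d_2}$, regarding both spaces as subspaces of $\R^d$. Then $p$ is bounded on $X$. The point of $\aff X$ nearest to the origin lies in $\R^{d_1}$ and is fixed by all $L(g)$. After a translation we may therefore assume that $\aff X$ is a linear subspace. It contains $\R^{d_2}$, and $P$ denotes the orthogonal projection onto it.

A function $f$ on $X$ is also viewed as the function $f(g)=f(g\cdot x_0)$ on $\G$. We put
\[
\nabla_hf(g)=f(gh)-f(g),\qquad y_0(h)=h\cdot x_0-x_0,\qquad |h|=1+|y_0(h)|,
\]
so that $\nabla_hx(g)=L(g)y_0(h)$. Since $\T^{m_0}$ has finite index, the word length of $h$ in any fixed finite generating set is at most $C|h|$.

\subsection{Deformations, seminorms and strains}

As in \cite{SS} we fix an \emph{admissible} range $\RR\subset\G$. This is a finite union of left cosets of the stabilizer $\G_{x_0}$ that contains a product $\RR'\RR''$, where $id\in\RR'\cap\RR''$, the set $\RR'$ generates $\G$, and $\aff(\RR''\cdot x_0)=\aff X$.

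A displacement is a map $u\colon X\to\R^d$, and $y=x+u$ is its deformation. It is \emph{periodic} if for some $N$ we have $u(t\cdot x)=L(t)u(x)$ for all $t\in\T^N$. (The group displacement of \cite{SS} is $g\mapsto L(g)\tp u(g)$.) For a $\T^N$-invariant function $f$ on $\G$ let $\langle f\rangle=|\CC_N|^{-1}\sum_{g\in\CC_N}f(g)$.

\begin{Definition}\label{def:strain}
For periodic $u$ we set
\begin{align*}
\|u\|_\RR^2&=\Big\langle\min_{\Xi\in\Skew(d),\,b\in\R^d}\ \sum_{h\in\RR}|u(\cdot\,h)-\Xi x(\cdot\,h)-b|^2\Big\rangle,\\
D(u)^2&=\Big\langle\min_{R\in\SO(d),\,b\in\R^d}\ \sum_{h\in\RR}|y(\cdot\,h)-Rx(\cdot\,h)-b|^2\Big\rangle.
\end{align*}
We define $\|u\|_{\RR,0,0}$ and $D_{0,0}(u)$ in the same way with $\Skew(d_1)\oplus0$ and $\SO(d_1)\oplus I$. The symbols $\|\cdot\|_*$, $D_*$, $\lambda_*$ stand for either of the two matching choices.
\end{Definition}

The two seminorms are those of \cite{SS}, and the strains $D\le D_{0,0}$ are their nonlinear counterparts. By Lemma~\ref{lem:chain} below, $D(u)=0$ only if $y$ is a rigid motion. We write $\|u\|_\Lip$ for the Lipschitz constant of $u$ on $X$. Since $X$ is uniformly discrete, $\|u\|_\Lip\le C\|u\|_\infty$.

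\section{Energy and nonlinear stability}

\subsection{The energy and its stability constants}

Let $\G^*$ be a set of representatives of the nontrivial left cosets of $\G_{x_0}$. The site potential $V$ is a function of $(y(h))_{h\in\G^*}$. With $|z|_w=\sup_h|z(h)|/|h|$ we assume the following.
\begin{itemize}
\item[(V1)] $V(Ry)=V(y)$ for all $R\in\mathrm O(d)$.
\item[(V2)] The map $z\mapsto V(y_0+z)$ is $C^2$ on a ball $\{|z|_w<\delta_0\}$. Its derivatives are given by the series of partial derivatives: $V'(y_0)z=\sum_h\sigma_h\cdot z(h)$ with $\sigma_h=\partial_hV(y_0)$, and $V''(y)(z_1,z_2)=\sum_{h,h'}z_1(h)\cdot\partial_h\partial_{h'}V(y)z_2(h')$.
\item[(V3)] On this ball $|\partial_h\partial_{h'}V|\le m(h,h')$, where
\[\sum_h|\sigma_h||h|^2+\sum_{h,h'}m(h,h')|h|^2|h'|^2<\infty.\]
\end{itemize}
Every $\mathrm O(d)$-invariant $C^2$ potential of finite range satisfies these conditions. So does the Lennard-Jones potential if $d_2\le3$. The energy per atom of a periodic displacement is
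\[E(u)=\big\langle V\big((\nabla_hy)_{h\in\G^*}\big)\big\rangle.\]
\emph{Throughout we assume that $u=0$ is a critical point of $E$}, which is the condition $e_V=0$ of \cite{SS}. We write $E''$ for the Hessian at $0$.

\begin{Definition}
The linear stability constants $\la$ and $\lo$ are
\[\lambda_*=\sup\{c\in\R\mid E''(u,u)\ge c\|u\|_*^2\text{ for all periodic }u\}.\]
For $\nu\in\{\infty,\Lip\}$, the \emph{nonlinear stability constant} $\Lambda_*^\nu$ is the supremum of all $c\in\R$ for which there is a $\delta>0$ such that
\begin{equation}\label{eq:growth}
E(u)\ge E(0)+\tfrac c2D_*(u)^2\qquad\text{for all periodic $u$ with }\|u\|_\nu\le\delta.
\end{equation}
\end{Definition}

The radius $\delta$ is not allowed to depend on the period. For fixed $u$ and $s\to0$ we have $E(su)=E(0)+\frac{s^2}2E''(u,u)+o(s^2)$ and $D_*(su)=|s|\|u\|_*+O(s^2)$. Hence
\begin{equation}\label{eq:easy}
\Lambda_*^\Lip\le\Lambda_*^\infty\le\lambda_*.
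\end{equation}

Finally, let $T=\sum_h\sigma_h\otimes y_0(h)$. By (V1) this matrix is symmetric. The \emph{tension} $\Sigma$ is the lower right $d_2\times d_2$ block of $\langle L\,T\,L\tp\rangle$, where only that block, which is $\T^{m_0}$-invariant, is averaged. It is the derivative of the energy per atom with respect to a homogeneous stretching of the extended directions.

\subsection{Main results: Nonlinear criteria and second order bounds}

\begin{Theorem}\label{thm:main}
For every objective structure and every potential as above,
\[\Lambda_{\mathrm a}^\infty=\la\qquad\text{and}\qquad\Lambda_{\mathrm a,0,0}^\Lip=\Lambda_{\mathrm a,0,0}^\infty=\lo.\]
In particular, if $\la>0$, there is a $\delta>0$ such that $E(u)\ge E(0)$ for all periodic $u$ with $\|u\|_\infty\le\delta$, with equality only if $y$ is a rigid motion.
\end{Theorem}

Together with \cite[Theorem 3.23]{SS} this gives, in the notation of that theorem,
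\[
\Lambda_{\mathrm a}^\infty=\inf\Big\{\lambda_{\min}\Big(\widehat{f_V}(\Ind(\chi_k\rho)),\widehat{g_\RR}(\Ind(\chi_k\rho))\Big)\,\Big|\,\rho\in R,\ k\in K_\rho\Big\},
\]
and the same formula with $g_{\RR,0,0}$ for $\Lambda_{\mathrm a,0,0}^\Lip$. Here $f_V$ and $g_\RR$ are the convolution kernels of the Hessian and the seminorm, $R$ is a finite set of representations with wave vector domains $K_\rho$, and $\lambda_{\min}(A,B)=\sup\{c\mid cB^{\mathsf H}B\le A\}$. So \cite[Algorithm 4.1]{SS} computes the nonlinear constants. Our proofs do not use this formula. They also give \eqref{eq:growth} for finitely supported displacements, with sums in place of averages.

\begin{Theorem}\label{thm:tension}
Let $d_1,d_2\ge1$. If $\la>-\infty$, then $\Sigma$ is positive semidefinite. Moreover, $\lo>0$ if and only if $\la>0$ and $\Sigma$ is positive definite. If $d_1=0$ or $d_2=0$, then $\lo>0$ if and only if $\la>0$.
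\end{Theorem}

\begin{Theorem}\label{thm:lip}
We have $\Lambda_{\mathrm a}^\Lip=\la$ in each of the following cases:
\begin{itemize}
\item[(i)] $d_1=0$, or $d_2=0$, or $\Sigma$ is positive definite;
\item[(ii)] $d_2=1$ and $V$ has finite range.
\end{itemize}
For all $d_1\ge1$ and $d_2\ge2$ there is a structure with a finite range potential such that $\la>0$ but $0$ is not a local minimizer of $E$ with respect to $\|\cdot\|_\Lip$.
\end{Theorem}

In \cite[Theorem 3.20]{SS} the Hessian is shown to be bounded with respect to $\|\cdot\|_{\RR,0,0}$ if it is positive semidefinite and the range is finite. Our estimates give a necessary and sufficient condition.

\begin{Proposition}\label{prop:bounded}
$E''$ is bounded with respect to $\|\cdot\|_{\RR,0,0}$ if and only if $\lo>-\infty$.
\end{Proposition}

\section{Applications and counterexamples}

\subsection{Example: chains and nanotubes}

\begin{Example}
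Consider the chain $X=a\Z e_d$ of \cite[Example 4.2]{SS}, now in any dimension $d\ge2$. Nearest neighbours interact by $r^{-12}-r^{-6}$ and second neighbours by $8r^{-6}$. Let $t$ be the generator and $\RR=\{id,t,t^2\}$. At the natural spacing $a^{-6}=7/16$ we have $\Sigma=0$ and
\begin{align*}
a^8E''(u,u)&=\big\langle\tfrac3{16}|\nabla_t\nabla_tu^\perp|^2+\tfrac{105}4|\nabla_tu^\parallel|^2+\tfrac{21}{16}|\nabla_{t^2}u^\parallel|^2\big\rangle,\\
\|u\|_\RR^2&=\big\langle\tfrac16|\nabla_t\nabla_tu^\perp|^2+\tfrac23|\nabla_tu^\parallel|^2+\tfrac13|\nabla_{t^2}u^\parallel|^2\big\rangle.
\end{align*}
Thus $\lo=0$, while $\Lambda_{\mathrm a}^\Lip=\la=\frac98a^{-8}$ by Theorem~\ref{thm:lip}.
\end{Example}

\begin{Example}
The relaxed chiral $(5,1)$ nanotubes of \cite[Example 4.3]{SS} have $d_1=2$, $d_2=1$ and finite range. By Theorem~\ref{thm:lip} such a tube is a local minimizer in the Lipschitz seminorm whenever $\la>0$. In \cite{SS} this inequality is found numerically for slightly stretched tubes, with a positive limit at the natural length. We have not verified that computation, and the conclusion for these particular tubes depends on it. At the natural length $\Sigma=0$, so Theorem~\ref{thm:tension} proves that $\lo\le0$ there. It also proves the numerical observation that $\la=-\infty$ under compression, that is, for $\Sigma<0$.
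\end{Example}

\subsection{Example: limits of the theory}

\begin{Example}\label{ex:plate}
Let $d_1\ge1$, $d_2\ge2$, $x_0=0$, and let $\G$ be the group of translations by $\{0\}\times\Z^{d_2}$, with standard basis $\tau_\alpha$. Let $\partial_\alpha$ and $\bar\partial_\alpha$ be the forward and central difference quotients. We take the site energy
\[V=\sum_{\alpha,\beta}|\partial_\alpha\partial_\beta y|^2+|G|^2-4(G_{11}G_{22}-G_{12}^2),\qquad G_{\alpha\beta}=\bar\partial_\alpha y\cdot\bar\partial_\beta y-\delta_{\alpha\beta}.\]
Then $V'(y_0)=0$. The linearization of $G$ is $\bar G_{\alpha\beta}=\bar\partial_\alpha u_\beta+\bar\partial_\beta u_\alpha$ with $u_\alpha=u\cdot\tau_\alpha$. Summation by parts gives $\langle\bar G_{11}\bar G_{22}-\bar G_{12}^2\rangle=-\langle(\bar\partial_1u_2-\bar\partial_2u_1)^2\rangle$. Hence
\[\tfrac12E''(u,u)\ge\Big\langle\sum_{\alpha,\beta}|\partial_\alpha\partial_\beta u|^2+|\bar G|^2\Big\rangle\ge c\|u\|_\RR^2.\]
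The last step holds because the density vanishes on a large cube only if $u$ is an infinitesimal rigid motion on $\RR\cdot x_0$. So $\la>0$.

Now let $N\ge5$, $\kappa=2\pi/N$, $s_\alpha=\sin\kappa q_\alpha$, $c_\alpha=\cos\kappa q_\alpha$ and
\[u=\frac{\eps}{\sin\kappa}(s_1+s_2)e_1-\frac{\eps^2}{2\sin\kappa}(c_1s_2\tau_1+s_1c_2\tau_2).\]
Then $\|u\|_\Lip\le C\eps$. Up to $O(\eps^4)$ we have $G_{\alpha\alpha}=\eps^2(c_\alpha^2+s_1s_2)$ for $\alpha=1,2$, and all other entries vanish. Therefore
\[E(u)-E(0)=\big(\tfrac58+\tfrac58-4\cdot\tfrac12\big)\eps^4+O(\eps^6+\eps^2N^{-2}),\]
which is negative for small $\eps$ and $N\gg1/\eps$. This proves the last assertion of Theorem~\ref{thm:lip}.
\end{Example}

\begin{Example}\label{ex:decay}
The weight $|h|^2|h'|^2$ in (V3) cannot be replaced by $|h|^s|h'|^s$ for any $s<2$. Let $X=\Z e_2\subset\R^2$, $\max\{3,2s+1\}<\alpha<5$, $\psi(\xi)=|\xi|^4/(1+|\xi|^4)$ and
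\[V=(|y(1)|^2-1)^2+|y(1)+y(-1)|^2-\sum_{n\ge1}n^{-\alpha}\psi\big(y(n)+y(-n)\big).\]
Then (V1), (V2) and the weakened form of (V3) hold, and $V'(y_0)=0$. The series does not contribute to $E''$, so $\la>0$ as in Example~\ref{ex:plate}. For $u=\eps\cos(2\pi q/N)e_1$ with $0<\eps\le1$, the terms with $N/4\le n\le3N/4$ give
\[E(u)-E(0)\le C\eps^2N^{-4}-c\eps^4N^{1-\alpha}.\]
For every $\eps$ this is negative when $N$ is large.
\end{Example}

\section{Proofs}

\subsection{Localization and local rotations}

We work with finitely supported displacements. For these, the averages in Definition~\ref{def:strain} are replaced by sums over $\G$, and the energy is
\[\EE(u)=\sum_{g\in\G}\big(V((\nabla_hy(g))_h)-V(y_0)\big),\]
with variations $\EE'$ and $\EE''$ at $0$. We write $\|\cdot\|$ and $\|\cdot\|_4$ for the norms of $\ell^2(\G)$ and $\ell^4(\G)$. We put $\|\nabla f\|^2=\sum_{h\in\RR}\|\nabla_hf\|^2$, so that $\|\nabla_hf\|\le C|h|\|\nabla f\|$ for all $h$. Constants depend only on $\G$, $x_0$, $\RR$ and $V$.

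\begin{Lemma}\label{lem:transfer}
We have $\EE'=0$. An upper or lower bound for $E''(u,u)$ by $c\|u\|_*^2$ holds for all periodic $u$ if and only if it holds for $\EE''$ and all finitely supported $u$. If $\delta$ is small and $\EE(u)\ge\frac c2D_*(u)^2$ for all finitely supported $u$ with $\|u\|_\nu\le2\delta$, then \eqref{eq:growth} holds.
\end{Lemma}

\begin{proof}
We may assume $d_2\ge1$. For finitely supported $v$ put $v_N=\sum_{t\in\T^N}L(t)v(t^{-1}\cdot)$. Then $|\CC_N|E'(0)v_N=\EE'v$, and $|\CC_N|\|v_N\|_*^2=\|v\|_*^2$ for large $N$. By (V3), $|\CC_N|E''(v_N,v_N)\to\EE''(v,v)$.

Conversely, let $u$ be periodic. Put $u_n=\chi_n(|q|)u$, where $\chi_n$ decreases linearly from $1$ to $0$ on $[n,n+\sqrt n]$ and is constant otherwise. Since $u$ is bounded, $\|u_n\|_\nu\le\|u\|_\nu+o(1)$. By (V2) and (V3), changing the argument by $z$ changes the site energy by at most $\sum_hc_h|z(h)|$, where $\sum_h c_h<\infty$. The same holds for the site Hessian on bounded arguments. For fixed $h$, only $o(n^{d_2})$ bonds $(g,gh)$ meet or cross the transition layer. Uniformly in $h$, only $O(n^{d_2})$ of them have an end in the support of $u_n$. By dominated convergence, the quantities $\EE(u_n)$, $\EE''(u_n,u_n)$, $\|u_n\|_*^2$ and $D_*(u_n)^2$, divided by $\#\{g\mid|q(g)|\le n\}$, tend to $E(u)-E(0)$, $E''(u,u)$, $\|u\|_*^2$ and $D_*(u)^2$.
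\end{proof}

\begin{Lemma}\label{lem:chain}
Let $\phi\colon X\to\R^d$ and $F\colon\G\to\R^{d\times d}$, and put
\[\eta(g)^2=\min_b\sum_{h\in\RR}|\phi(gh)-F(g)x(gh)-b|^2.\]
Then for all $h\in\G$,
\[\|(\nabla_hF)P\|\le C|h|\|\eta\|,\qquad\|\nabla_h\phi-F\nabla_hx\|\le C|h|^2\|\eta\|.\]
\end{Lemma}

\begin{proof}
For $s\in\RR'$ both $g\RR$ and $gs\RR$ contain $gs\RR''$. The corresponding atoms are congruent to $\RR''\cdot x_0$ and span $\aff X$. Hence $|\nabla_sF(g)P|\le C(\eta(g)+\eta(gs))$, and the first estimate follows by writing $h$ as a word. The residual $r_h=\nabla_h\phi-F\nabla_hx$ satisfies
\[r_{hs}(g)=r_h(g)+r_s(gh)+\nabla_hF(g)\nabla_sx(gh).\]
We have $\|r_s\|\le2\|\eta\|$ for $s\in\RR'$. Taking $h=s^{-1}$ gives $\|r_{s^{-1}}\|\le C\|\eta\|$. Induction on the word length completes the proof.
\end{proof}

We decompose skew matrices as
\[\Theta=S+W,\qquad S\in\Skew(d_1)\oplus0,\qquad W=\begin{pmatrix}0&A\\-A\tp&B\end{pmatrix},\]
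and call $S$ the twist and $W$ the tilt. Let $\mathfrak k$ be the space of those $\Theta$ with $(I-P)\Theta(I-P)=0$. The map $\Theta\mapsto\Theta P$ is an isomorphism from $\mathfrak k$ onto $\Skew(d)P$. So $\Theta\mapsto e^We^SP$ is a chart of the manifold $\SO(d)P$ near $P$.

We also use the commuting differences $\partial_\alpha f(g)=f(t_\alpha g)-f(g)$, for which $\partial_\alpha q=\tau_\alpha$. We have $\partial_\alpha f(g)=\nabla_hf(g)$ with $h=g^{-1}t_\alpha g$, and $t_\alpha$ has only finitely many conjugates. Hence estimates for the $\nabla_h$ carry over to $\partial_\alpha$.

\begin{Lemma}\label{lem:korn}
Let $w$ and $W$ be finitely supported with $\|\nabla_hw-W\nabla_hq\|\le\eta|h|^2$ for all $h$. Then $\|B\|+\|\nabla w^\parallel\|\le C\eta$.
\end{Lemma}

\begin{proof}
Put $f_\alpha=w\cdot\tau_\alpha$. Since $B$ is skew, $\|\partial_\alpha f_\beta+\partial_\beta f_\alpha\|\le C\eta$. In the scalar product of $\ell^2$,
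\[(\partial_\alpha f_\beta,\partial_\beta f_\alpha)=(\partial_\beta^*f_\beta,\partial_\alpha^*f_\alpha)=O(\eta^2),\]
because $\|\partial_\alpha^*f_\alpha\|=\|\partial_\alpha f_\alpha\|\le C\eta$. Hence $\|\partial_\alpha f_\beta\|\le C\eta$. This bounds $B$, and then $\nabla w^\parallel$.
\end{proof}

\begin{Lemma}\label{lem:frames}
Let $u$ be finitely supported with $\|u\|_\Lip\le\delta$ small, and write $D_*=D_*(u)$. There is a finitely supported $\Theta\colon X\to\mathfrak k$ such that, with $Q=e^We^S$ and $r_h=\nabla_hy-Q\nabla_hx$,
\begin{gather}
\|\Theta\|_\infty\le C\delta,\quad\|r_h\|_\infty\le C\delta|h|,\quad\|\nabla\Theta\|\le CD,\quad\|r_h\|\le C|h|^2D,\label{eq:frames}\\
\|W\|\le CD_{0,0},\qquad\|W\|_4^2\le C\|u\|_\infty D.\label{eq:tilt}
\end{gather}
\end{Lemma}

\begin{proof}
We may take $\delta=\|u\|_\Lip\le C\|u\|_\infty$. Let $\hat Q(g)$ be an optimal rotation at $g$ in the definition of $D$. Comparison with the identity gives $|(\hat Q-I)P|\le C\delta$, and $\hat QP=P$ where $u$ vanishes on $g\RR$. For each atom choose one $g$ representing it, and define $\Theta$ there by $QP=\hat Q(g)P$. Lemma~\ref{lem:chain} for $\hat Q$ and $h\in\G_{x_0}$ gives $\|(Q-\hat Q)P\|\le CD$. A second application, with $\phi=y$ and $F=Q$, gives \eqref{eq:frames}.

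Since $Q\tau_\alpha=e^W\tau_\alpha$, we have $|W|\le C\sum_\alpha|(Q-I)\tau_\alpha|$. If $R(g)\in\SO(d_1)\oplus I$ is optimal for $D_{0,0}$, comparing the two fits gives $\|(Q-R)P\|\le CD_{0,0}$. As $R\tau_\alpha=\tau_\alpha$, the first estimate in \eqref{eq:tilt} follows.

For the second put $f=u-(Q-I)p$. Then $\|f\|_\infty\le C\|u\|_\infty$ and
\[\nabla_hf=(Q-I)\nabla_hq+r_h-(\nabla_hQ)p(\cdot\,h).\]
Thus $\partial_\alpha f=(Q-I)\tau_\alpha+\xi_\alpha$, where $\|\xi_\alpha\|\le CD$ and $\|\xi_\alpha\|_\infty\le C\delta$. In particular $\|\partial_\alpha^2f\|\le CD$ and $\|\xi_\alpha\|_4^2\le C\delta D$. Summation by parts gives
\[\|\partial_\alpha f\|_4^4=-\sum_gf(t_\alpha g)\cdot\partial_\alpha\big(|\partial_\alpha f|^2\partial_\alpha f\big)(g)\le C\|f\|_\infty\|\partial_\alpha f\|_4^2\|\partial_\alpha^2f\|.\]
So $\|(Q-I)\tau_\alpha\|_4^2\le C\|u\|_\infty D$.
\end{proof}

\subsection{Splitting off the prestress}

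The reflection $2P-I$ fixes $y_0$, so $P\sigma_h=\sigma_h$ by (V1). Choose finitely many vectors $\beta_h=P\beta_h$ with $\sum_hy_0(h)\otimes\beta_h=P$, and put
\[\gamma(h,h')=\sigma_h\cdot\beta_{h'}+\beta_h\cdot\sigma_{h'}-\beta_h\cdot T\beta_{h'}.\]
This kernel is symmetric and satisfies $\sum|\gamma(h,h')||h|^2|h'|^2<\infty$. Moreover,
\begin{equation}\label{eq:gamma}
\sum_{h'}\gamma(h,h')y_0(h')=\sigma_h,\qquad\sum_{h,h'}\gamma(h,h')\,y_0(h)\otimes y_0(h')=T.
\end{equation}
Hence $V_0(y)=V(y)-\frac12\sum\gamma(h,h')\,y(h)\cdot y(h')$ satisfies (V1)--(V3), and $V_0'(y_0)=0$. Let $\EE_0$ be its energy. For scalar or vector valued functions define the \emph{stress form}
\[\omega(f,\tilde f)=\sum_g\sum_{h,h'}\gamma(h,h')\nabla_hf(g)\cdot\nabla_{h'}\tilde f(g),\qquad\omega(f)=\omega(f,f).\]
It acts on each Cartesian component separately and in the same way. From now on, a prime on a function on $X$ denotes its value at $x'$. Expanding the differences gives
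\[\omega(f,\tilde f)=-\sum_{x,x'}\omega_{xx'}f\cdot\tilde f'=\frac12\sum_{x,x'}\omega_{xx'}(f'-f)\cdot(\tilde f'-\tilde f).\]
The coefficients are symmetric and $\G$-invariant, with $\sum_{x'}|\omega_{xx'}|(1+|x'-x|)^2<\infty$. In particular,
\begin{equation}\label{eq:trivial}
\sum_{x,x'}|\omega_{xx'}||f'-f||\tilde f'-\tilde f|\le C\|\nabla f\|\|\nabla\tilde f\|.
\end{equation}
The form annihilates constants, and $\omega(x,u)=\EE'u=0$. Therefore
\begin{equation}\label{eq:equil}
\sum_{x'}\omega_{xx'}=0,\qquad\sum_{x'}\omega_{xx'}x'=0,
\end{equation}
and we have the exact identities
\begin{equation}\label{eq:split}
\EE(u)=\EE_0(u)+\tfrac12\omega(u),\qquad\EE''=\EE_0''+\omega.
\end{equation}

Differentiating $V_0'(e^{s\Xi}y_0)=0$ gives $V_0''(y_0)(\Xi y_0,\cdot)=0$ for skew $\Xi$. We may thus subtract an infinitesimal rotation at each site in $\EE_0''$. By Lemma~\ref{lem:chain} and (V3),
\begin{equation}\label{eq:E0}
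|\EE_0''(v,v)|\le C\|v\|_\RR^2.
\end{equation}
If $\lambda_*>-\infty$, it follows from Lemma~\ref{lem:transfer} that there is a $K>0$ with
\begin{equation}\label{eq:semi}
\omega(\phi)\ge-K\|\phi\|_*^2\qquad\text{for all finitely supported }\phi\colon X\to\R^d.
\end{equation}

Next let $F\colon X\to\R^{n\times d_1}$ be finitely supported. We insert
\[2F\tp F'=(F\tp F'-F'{}\tp F)+F\tp F+F'{}\tp F'-(F'-F)\tp(F'-F)\]
into $\omega(Fp)=-\sum\omega_{xx'}\,p\cdot F\tp F'p'$. The two middle terms drop out by \eqref{eq:equil}. This leaves $\omega(Fp)=\mathsf a(F)-\mathsf t(F)$, where
\begin{equation}\label{eq:gs}
\begin{aligned}
\mathsf a(F)&=\frac12\sum\omega_{xx'}(F'-F)p\cdot(F'-F)p',\\
\mathsf t(F)&=\frac12\sum\omega_{xx'}\,p\cdot(F\tp F'-F'{}\tp F)p'.
\end{aligned}
\end{equation}
By \eqref{eq:trivial}, the bilinear form of $\mathsf a$ is bounded by $C\|\nabla F\|\|\nabla\tilde F\|$. For the torque term $\mathsf t$ we have in general only $|\mathsf t(F)|\le C\|F\|\|\nabla F\|$. Stability improves this.

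\begin{Lemma}\label{lem:test}
Assume \eqref{eq:semi} and $d_1\ge2$. Let $f$, $F$, $\tilde F$ and $\Xi\colon X\to\Skew(d_1)$ be finitely supported. Then
\begin{itemize}
\item[(a)] $|\omega(f,Fp)|\le C\|\nabla f\|\|\nabla F\|$;
\item[(b)] $|\omega(Fp,\tilde Fp)|\le C\|\nabla F\|\|\nabla\tilde F\|$, provided that $d_1\ge3$;
\item[(c)] $|\omega(\Xi p)|+\|\Xi p\|_*^2\le C\|\nabla\Xi\|^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
The identity $\nabla_h(\Xi p)=\Xi\nabla_hx+(\nabla_h\Xi)p(\cdot\,h)$ bounds $\|\Xi p\|_*$. For a scalar function $b$ and $F=be_j\tp$ we have $\mathsf t(F)=0$, so
\begin{equation}\label{eq:diag}
|\omega(bp_j)|\le C\|\nabla b\|^2.
\end{equation}
Let $\Xi_{ij}=e_i\otimes e_j-e_j\otimes e_i$. For scalar $f$, $i\ne j$ and $s\in\R$, test \eqref{eq:semi} with $\phi=fe_i+sb\,\Xi_{ij}p$. We have
\[\omega(\phi)=\omega(f)+2s\,\omega(f,bp_j)+s^2\big(\omega(bp_j)+\omega(bp_i)\big).\]
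Thus $2|s||\omega(f,bp_j)|\le C(\|\nabla f\|^2+s^2\|\nabla b\|^2)$. Optimizing in $s$ and summing over components gives (a).

For distinct $i,j,k$, the test field $(b\,\Xi_{ij}+sc\,\Xi_{ik})p$ gives in the same way $|\omega(bp_j,cp_k)|\le C\|\nabla b\|\|\nabla c\|$. For $j=k$ this follows from \eqref{eq:diag} by polarization. This proves (b). Finally, (c) follows from (b) if $d_1\ge3$, and from \eqref{eq:diag} if $d_1=2$.
\end{proof}

\subsection{The nonlinear stability constants}

We compare $\EE(u)$ with the Hessian at a modified displacement $v$. Below, $u$, $\Theta$, $Q$ and $r_h$ are as in Lemma~\ref{lem:frames}. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in $u$.

\begin{Lemma}\label{lem:compare}
Let $\lambda_*>-\infty$. Suppose that $v$ is finitely supported and that $\tilde r_h=\nabla_hv-\Theta\nabla_hx$ satisfies
\begin{align}
\|\tilde r_h-r_h\|&\le C\delta|h|^2D_*\quad\text{for all }h,\label{eq:H1}\\
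|\omega(u)-\omega(v)|&\le C\delta\big(D_*^2+|\omega(v)|\big).\label{eq:H2}
\end{align}
Then $\EE(u)\ge\frac12(\lambda_*-o(1))D_*^2$.
\end{Lemma}

\begin{proof}
By (V1), the site energy of $V_0$ at $g$ is $V_0(y_0+\xi(g))$, where $\xi_h=L\tp Q\tp r_h$ and $|\xi|_w\le C\delta$. Let $m_\delta(h,h')\le2m(h,h')$ be the largest deviation of $\partial_h\partial_{h'}V$ from its value at $y_0$ on this ball. Taylor's formula, \eqref{eq:frames} and dominated convergence give
\[\Big|\EE_0(u)-\frac12\sum_gV_0''(y_0)(\xi,\xi)\Big|\le C\sum_{h,h'}m_\delta(h,h')|h|^2|h'|^2D^2=o(1)D^2.\]
On the other hand, $\EE_0''(v,v)=\sum_gV_0''(y_0)(\tilde\xi,\tilde\xi)$ with $\tilde\xi_h=L\tp\tilde r_h$, and $\|\tilde\xi_h-\xi_h\|\le C\delta|h|^2D_*$. Hence
\begin{equation}\label{eq:E0comp}
\EE_0(u)=\tfrac12\EE_0''(v,v)+o(1)D_*^2.
\end{equation}

Next we claim that
\begin{equation}\label{eq:Dcomp}
\big|D_*-\|v\|_*\big|\le C\delta D_*.
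\end{equation}
The rigid images of a patch form a manifold. The distance of $(x(gh)+z_h)_{h\in\RR}$ from it equals the distance of $z$ from its tangent space, up to $C|z|^2$, uniformly in $g$. For $D$, rotate $y$ by $Q(g)\tp$. Then $z=Q\tp r$, whereas $\nabla_hv$ equals $\tilde r_h$ modulo the tangent space. For $D_{0,0}$, rotate by $e^{-S(g)}$. Then
\[z_h=W\nabla_hx+r_h+O\big(\delta(|W|+|r_h|)\big),\]
whereas $\nabla_hv$ equals $W\nabla_hx+\tilde r_h$ modulo the tangent space. In both cases \eqref{eq:Dcomp} follows from \eqref{eq:frames}, \eqref{eq:tilt} and \eqref{eq:H1}.

By \eqref{eq:E0} and \eqref{eq:Dcomp}, $|\omega(v)|\le|\EE''(v,v)|+CD_*^2$. So \eqref{eq:split}, \eqref{eq:H2} and \eqref{eq:E0comp} give
\[2\EE(u)\ge\EE''(v,v)-C\delta|\EE''(v,v)|-o(1)D_*^2.\]
For small $\delta$ the right hand side increases with $\EE''(v,v)$, which is at least $\lambda_*\|v\|_*^2$. Now use \eqref{eq:Dcomp} once more.
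\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:easy} we may assume $\lambda_*>-\infty$. By Lemmas~\ref{lem:transfer} and \ref{lem:compare} it suffices to construct $v$ with \eqref{eq:H1} and \eqref{eq:H2}. For $\la$ we assume $\|u\|_\infty+\|u\|_\Lip\le\delta$, and for $\lo$ only $\|u\|_\Lip\le\delta$. In the second case we use $\|W\|_4^2\le\|W\|_\infty\|W\|$. In both cases \eqref{eq:tilt} then gives
\begin{equation}\label{eq:Z}
\|W\|_4^2\le C\delta D_*.
\end{equation}

\emph{Step 1: The modified displacement.} Put
\[v=u-Np,\qquad N=(e^S-I-S)+W(e^S-I).\]
Then $Nq=0$, $Q-I-\Theta=N+O(|W|^2)$ and $\|\nabla N\|\le C\delta D$. Consequently
\[r_h-\tilde r_h=\nabla_h(Np)-(Q-I-\Theta)\nabla_hx=(\nabla_hN)p(\cdot\,h)+O(|h||W|^2),\]
and \eqref{eq:H1} follows from \eqref{eq:Z}. If $d_1\le1$, then $S=0$ and $v=u$, and we are done.

Let $d_1\ge2$ and put $w=v-\Theta p$. Separating the components in $\R^{d_1}$ and $\R^{d_2}$, we have
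\begin{equation}\label{eq:uv}
\begin{aligned}
v&=(w^\perp+Sp)+(w^\parallel-A\tp p),\\
u&=(w^\perp+(e^S-I)p)+(w^\parallel-A\tp e^Sp).
\end{aligned}
\end{equation}
Since $\nabla_hw-W\nabla_hq=\tilde r_h-(\nabla_h\Theta)p(\cdot\,h)$, we obtain with Lemma~\ref{lem:korn}
\begin{equation}\label{eq:w}
\|\nabla_hw^\perp-A\nabla_hq\|\le C|h|^2D_*,\qquad\|\nabla w^\parallel\|\le CD_*.
\end{equation}
For $\la$ we have no bound on $\|\nabla w^\perp\|$. The next step replaces it.

\emph{Step 2: Coupling of bending and twist.} For a constant $R\in\SO(d_1)$ consider the bending field
\[\phi_R=Rw^\perp-(RA)\tp p.\]
By \eqref{eq:w}, $\nabla_h\phi_R$ equals the tilt with blocks $RA$ and $-(RA)\tp$ applied to $\nabla_hx$, up to an error of norm $C|h|^2D_*$. Hence $\|\phi_R\|_*\le CD_*$; for the stronger seminorm we also use $\|W\|\le CD_{0,0}$. Moreover,
\[\omega(\phi_R)=\omega(w^\perp)+\omega(A\tp R\tp p)=\omega(\phi_I)+O(D^2).\]
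For $d_1\ge3$ this is Lemma~\ref{lem:test}(b). For $d_1=2$ it follows from \eqref{eq:gs}, since skew $2\times2$ matrices commute with rotations and so $\mathsf t(A\tp R\tp)=\mathsf t(A\tp)$. We can therefore fix $C_1$ such that $H=\omega(\phi_I)+C_1D_*^2$ satisfies
\[0\le\omega(\phi_R)+2K\|\phi_R\|_*^2\le H\qquad\text{for all }R.\]
Test \eqref{eq:semi} with $\phi_R+s\Xi p$, where $\Xi\colon X\to\Skew(d_1)$ is finitely supported. By Lemma~\ref{lem:test}(c),
\[0\le H+2s\,\omega(w^\perp,R\tp\Xi p)+Cs^2\|\nabla\Xi\|^2\qquad\text{for all }s\in\R.\]
Let $\mathfrak A$ be the linear span of the products $R\tp\Xi$ of a rotation and a skew matrix. Choosing a basis of $\mathfrak A$ among these products, we conclude that
\begin{equation}\label{eq:couple}
|\omega(w^\perp,Fp)|\le CH^{1/2}\|\nabla F\|\qquad\text{for finitely supported }F\colon X\to\mathfrak A.
\end{equation}
Both $S$ and $e^S-I-S=\int_0^1(e^{sS}-I)S\,ds$ take values in $\mathfrak A$. Now
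\[\omega(v)=\omega(\phi_I)+2\omega(w^\perp,Sp)+\omega(Sp)+\omega(w^\parallel)-2\omega(w^\parallel,A\tp p).\]
By \eqref{eq:couple}, \eqref{eq:w} and Lemma~\ref{lem:test}, this is at least $H-CH^{1/2}D_*-CD_*^2$. Therefore
\begin{equation}\label{eq:Hbound}
H\le2\omega(v)+CD_*^2.
\end{equation}

\emph{Step 3: Proof of \eqref{eq:H2}.} By \eqref{eq:uv},
\begin{align*}
\omega(u)-\omega(v)={}&2\omega\big(w^\perp,(e^S-I-S)p\big)-2\omega\big(w^\parallel,A\tp(e^S-I)p\big)\\
&+\big[\omega((e^S-I)p)-\omega(Sp)\big]+\big[\omega(A\tp e^Sp)-\omega(A\tp p)\big].
\end{align*}
The gradients of $e^S-I-S$ and $A\tp(e^S-I)$ have norm at most $C\delta D$. So the first term is at most $C\delta H^{1/2}D$ in modulus by \eqref{eq:couple}, and the second is $O(\delta D_*^2)$ by Lemma~\ref{lem:test}(a). If $d_1\ge3$, both brackets are $O(\delta D^2)$ by Lemma~\ref{lem:test}(b).

Let $d_1=2$ and $S=\theta J$, where $J$ is the rotation by $\pi/2$. The $\mathsf a$-parts of the brackets are $O(\delta D^2)$, and $\mathsf t(S)=0$. For $F=e^S-I$ and $\psi=\theta-\sin\theta$ we have
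\begin{align*}
F\tp F'-F'{}\tp F&=2\big(\sin(\theta'-\theta)+\sin\theta-\sin\theta'\big)J\\
&=2(\psi'-\psi)J+O(\delta|\theta'-\theta|^2).
\end{align*}
By \eqref{eq:equil}, $\sum\omega_{xx'}(\psi'-\psi)\,p\cdot Jp'=0$. Hence $\mathsf t(e^S-I)=O(\delta D^2)$. For $F=A\tp e^S$ we have
\[F\tp F'=e^{-S}AA'{}\tp e^S+O(|A||A'||\theta'-\theta|),\]
and conjugation by $e^S$ does not change the skew part. H\"older's inequality and \eqref{eq:Z} give
\[|\mathsf t(A\tp e^S)-\mathsf t(A\tp)|\le C\|A\|_4^2\|\nabla\theta\|\le C\delta D_*^2.\]

In all cases $|\omega(u)-\omega(v)|\le C\delta(H+D_*^2)$, and \eqref{eq:Hbound} gives \eqref{eq:H2}.
\end{proof}

\subsection{Tension and second order bounds}

Let $v$ be finitely supported. Choose optimal matrices $\Theta\in\mathfrak k$ in the definition of $\|v\|_\RR$, one for each atom as in Lemma~\ref{lem:frames}, and put $w=v-\Theta p$. Lemmas~\ref{lem:chain} and \ref{lem:korn} give
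\begin{equation}\label{eq:lin}
\|\nabla\Theta\|+\|B\|+\|\nabla w^\parallel\|\le C\|v\|_\RR,\qquad\|\nabla_hw-W\nabla_hq\|\le C|h|^2\|v\|_\RR.
\end{equation}
Comparing the optimal fits for the two seminorms, we also find
\begin{equation}\label{eq:equiv}
C^{-1}\|v\|_{\RR,0,0}\le\|v\|_\RR+\|A\|\le C\|v\|_{\RR,0,0}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
The condition is clearly necessary. Suppose $\lo>-\infty$, and write $v=f+Sp$. Then $\nabla_hf=(\nabla_hv-\Theta\nabla_hx)+W\nabla_hx-(\nabla_hS)p(\cdot\,h)$, so $\|\nabla f\|+\|\nabla S\|\le C\|v\|_{\RR,0,0}$. By \eqref{eq:trivial} and, if $d_1\ge2$, Lemma~\ref{lem:test}(a),(c), we get $|\omega(v)|\le C\|v\|_{\RR,0,0}^2$. Now use \eqref{eq:E0} and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tension}]
If $d_1=0$ or $d_2=0$, the block $A$ is absent, and \eqref{eq:equiv} proves the claim. Let $d_1,d_2\ge1$ and $\la>-\infty$. We show that
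\begin{equation}\label{eq:macro}
\EE''(v,v)=\sum_g\tr(A\Sigma A\tp)+O(\eta),\qquad\eta=\|v\|_\RR(\|v\|_\RR+\|A\|).
\end{equation}
Expand $\omega(v)$ using $v=(w^\perp+Sp)+(w^\parallel-A\tp p)$. The terms containing $S$ are $O(\eta)$ by Lemma~\ref{lem:test}(a),(c), since $\|\nabla w^\perp\|\le C(\|v\|_\RR+\|A\|)$. The terms $\omega(w^\parallel)$ and $\omega(w^\parallel,A\tp p)$ are $O(\eta)$ by \eqref{eq:trivial}. The term $\omega(A\tp p)$ is $O(\eta)$ by \eqref{eq:gs}. Finally, \eqref{eq:lin} and \eqref{eq:gamma} give
\[\omega(w^\perp)=\sum_g\tr\big(A(g)\Sigma_gA(g)\tp\big)+O(\eta),\]
where $\Sigma_g$ is the lower right block of $L(g)TL(g)\tp$. Replace $g$ by $gh$ and average over $h\in\CC_{m_0}$. This turns $\Sigma_g$ into $\Sigma$, with an error $O(\|A\|\|\nabla A\|)$. Together with \eqref{eq:E0} we obtain \eqref{eq:macro}.

If $\Sigma$ is positive definite, \eqref{eq:macro} gives $\EE''(v,v)\ge c\|A\|^2-C\|v\|_\RR^2$. If also $\la>0$, we add a large multiple of $\EE''(v,v)\ge\la\|v\|_\RR^2$ and obtain $\lo>0$ from \eqref{eq:equiv}.

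For the remaining assertions let $f\in C_c^\infty(\R^{d_2})$, write $\nabla f$ for its usual gradient, and put
\[v=f(\eps q)e_1-\eps p_1(\nabla f)(\eps q).\]
On each patch, $v$ is within $O(\eps^2)$ of an infinitesimal rigid motion with $S=0$, $B=0$ and $A=\eps e_1\otimes(\nabla f)(\eps q)$. So $\|v\|_\RR^2=O(\eps^{4-d_2})$, and for some $c_0>0$,
\[\eps^{d_2-2}\EE''(v,v)\to c_0\int\nabla f\cdot\Sigma\nabla f,\qquad\eps^{d_2-2}\|A\|^2\to c_0\int|\nabla f|^2.\]
As $\la>-\infty$, the first limit is nonnegative for all $f$. So $\Sigma$ is positive semidefinite. If $\lo>0$, then $\la>0$, and by \eqref{eq:equiv} the first limit is at least a fixed positive multiple of the second. So $\Sigma$ is positive definite.
\end{proof}

\subsection{Displacements with small gradient}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
The counterexample is Example~\ref{ex:plate}. By \eqref{eq:easy} we may assume $\la>-\infty$.

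(i) Let $V_D$ be the site contribution to $D^2$, with $\mathrm O(d)$ in place of $\SO(d)$. Near the reference configuration this replacement changes nothing. There $V_D$ is the squared distance from a manifold, hence a smooth finite range potential. Its gradient at $y_0$ vanishes, and its energy has the Hessian $2\|\cdot\|_\RR^2$. For $c<\la$, the potential $V-\frac c2V_D$ therefore has the same tension as $V$ and the stability constant $\la-c>0$. By Theorems~\ref{thm:tension} and \ref{thm:main}, its energy has a local minimum at $0$ with respect to $\|\cdot\|_\Lip$. This is \eqref{eq:growth}.

(ii) By (i) and Theorem~\ref{thm:tension}, only the case $d_1\ge1$, $\Sigma=0$ remains. We identify $q$ with $x\cdot e_d$. Note that $\gamma$ and $\omega$ have finite range.

\emph{Step 1: The transmitted force vanishes.} For scalar functions put $\Omega f(x)=\sum_{x'}\omega_{xx'}f'$ and
\[\WW_s(f,\tilde f)=\sum_{q<s\le q'}\omega_{xx'}(f\tilde f'-f'\tilde f).\]
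For $s_1<s_2$ we have Green's formula
\begin{equation}\label{eq:green}
\sum_{s_1\le q<s_2}(f\,\Omega\tilde f-\tilde f\,\Omega f)=\WW_{s_2}(f,\tilde f)-\WW_{s_1}(f,\tilde f).
\end{equation}
By \eqref{eq:equil}, $\Omega$ annihilates affine functions. On these, $\WW_s$ is therefore a skew form $\WW$ independent of $s$.

Let $\pi$ be affine and $\psi_n=\min\{\max\{q,0\},n\}$. Integrating over $s\in[0,n]$ gives $n\WW(1,\pi)=\omega(\psi_n,\pi)$, where the right side is a finite sum of differences. For $\pi=p_j$ it equals $-\sum p_j\Omega\psi_n=O(1)$, since $\Omega\psi_n$ is bounded and supported near $q=0$ and $q=n$. For $\pi=q$ it equals $\#\{g\mid0\le q(g)\le n\}\,\Sigma+O(1)=O(1)$ by \eqref{eq:gamma}. Hence $\WW(1,\cdot)=0$. So there is a skew matrix $M=PMP$ such that $\WW(\pi,\tilde\pi)=a\cdot M\tilde a$, where $a$ and $\tilde a$ are the gradients of $\pi$ and $\tilde\pi$ in $\aff X$.

\emph{Step 2: A formula for $\omega$.} For $k\in\Z$ let $Y_k=\{x\in X\mid|q-k|\le\ell\}$. We take $\ell$ so large that $Y_k\cap Y_{k-1}$ contains a patch $g\RR\cdot x_0$, and that $Y_k$ contains all atoms within the range of $\omega$ of the slab $k-1\le q\le k+1$. Let $\Pi_kf$ be the affine least squares fit to $f$ on $Y_k$, and put
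\[[f]^2=\sum_k\sum_{x\in Y_k}|f-\Pi_kf|^2.\]
The overlap of the $Y_k$ gives $\sum_k\sup_{Y_k}|\Pi_kf-\Pi_{k-1}f|^2\le C[f]^2$.

In $\omega(f,\tilde f)=-\sum_k\sum_{k\le q<k+1}f\,\Omega\tilde f$ we replace $f$ by $\Pi_kf$. We then apply \eqref{eq:green} and sum by parts in $k$, which gives $\sum_k\WW_k(\Pi_kf-\Pi_{k-1}f,\tilde f)$. Finally we replace $\tilde f$ by $\Pi_k\tilde f$. Both replacements produce bilinear errors bounded by $C[f][\tilde f]$; for the first we use $\Omega\tilde f=\Omega(\tilde f-\Pi_k\tilde f)$. For a finitely supported vector field $\phi$, let $F_k=F_kP$ be the gradient of $\Pi_k\phi$. We have shown that
\begin{equation}\label{eq:rod}
\omega(\phi)=\mathsf m(F,F)+\mathsf b(\phi,\phi),\qquad\mathsf m(F,\tilde F)=\sum_k\tr\big((F_k-F_{k-1})M\tilde F_k\tp\big),
\end{equation}
where $\mathsf b$ is bilinear and $|\mathsf b(\phi,\tilde\phi)|\le C[\phi][\tilde\phi]$. By summation by parts, the difference in $\mathsf m$ may be placed on either argument.

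\emph{Step 3: If $d\ge3$, then $M=0$.} Let $\Xi\in C_c^\infty(\R,\Skew(d))$ have integral zero, and put
\[\phi=\Xi(\eps q)p+\int_{-\infty}^q\Xi(\eps s)e_d\,ds.\]
On $Y_k$ this field is within $O(\eps)$ of an infinitesimal rigid motion with matrix $\Xi(\eps k)$, and it vanishes on all but $O(1/\eps)$ of the $Y_k$. So $[\phi]^2+\|\phi\|_\RR^2=O(\eps)$. Letting $\eps\to0$ in \eqref{eq:semi} and \eqref{eq:rod} gives $\int\tr(\dot\Xi M\Xi\tp)\ge0$. Take $\Xi=f\,\Xi_{ij}\pm\dot f\,\Xi_{il}$ with distinct $i,j,l$, where $f\ne0$ has integral zero. The integral is then $\pm2M_{jl}\int\dot f^2$, so $M_{jl}=0$.

\emph{Step 4: The modified displacement.} Let $u$ be as in Lemma~\ref{lem:frames}. We may assume $D>0$, since otherwise $u=0$. Put $N=Q-I-\Theta$, so that $\|\nabla N\|\le C\delta D$. An index $k$ on $N$, $Q$ or $\Theta$ denotes the value at a fixed atom $x_k\in Y_k$.

Let $\zeta\colon\R\to\R^d$ be continuous and zero near $-\infty$, with $\dot\zeta=N_ke_d$ on $(k,k+1)$. It is constant near $+\infty$. Far to the right we let it return linearly to zero, so slowly that this part of $\dot\zeta$ has $L^2$-norm at most $\delta D$. Then $v=u-Np-\zeta(q)$ is finitely supported, and
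\[r_h-\tilde r_h=\nabla_h(u-v)-N\nabla_hx=(\nabla_hN)p(\cdot\,h)+\big(\nabla_h\zeta(q)-N\nabla_hq\big).\]
For $h\in\RR$ this has norm at most $C\delta D$. Lemma~\ref{lem:chain} with $\phi=u-v$ and $F=N$ gives \eqref{eq:H1} for all $h$, with $D_*=D$.

On $Y_k$, the fields $u$ and $v$ are affine maps with gradients $Q_k-I$ and $\Theta_k$, plus the residuals $r$ and $\tilde r$ based at $x_k$. Hence $[u]+[v]\le CD$ and $[u-v]\le C\delta D$, so that $\mathsf b(u,u)-\mathsf b(v,v)=O(\delta D^2)$. For $d\ge3$ this proves \eqref{eq:H2}.

Let $d=2$. Then $M=\mu J$, $\Theta=\theta J$ and $Q=e^{\theta J}$. The gradients of the fits to $u$ and $v$ are $(Q_k-I)P+\xi_k$ and $\Theta_kP+\tilde\xi_k$, where $\|\xi\|_{\ell^2}\le CD$ and $\|\xi-\tilde\xi\|_{\ell^2}\le C\delta D$. In the mixed terms of $\mathsf m$ we place the difference on $Q$, $\Theta$ or $N$. This gives
\[\omega(u)-\omega(v)=\mathsf m(Q-I,Q-I)-\mathsf m(\Theta,\Theta)+O(\delta D^2).\]
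Here $\mathsf m(\Theta,\Theta)=0$. Since $\sum_k(\theta_k-\theta_{k-1})=0$, we also have
\[\mathsf m(Q-I,Q-I)=-2\mu\sum_k\sin(\theta_k-\theta_{k-1})=O(\delta D^2).\]
So \eqref{eq:H2} holds for $d=2$ as well. Lemmas~\ref{lem:compare} and \ref{lem:transfer} complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADE} A. Aghaei, K. Dayal, R. S. Elliott, Symmetry-adapted phonon analysis of nanotubes, arXiv:1209.1593.
\bibitem{BG} D. Blanchard, G. Griso, Asymptotic behavior of structures made of straight rods, arXiv:1010.3614.
\bibitem{BS} J. Braun, B. Schmidt, Existence and convergence of solutions of the boundary value problem in atomistic and continuum nonlinear elasticity theory, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{Con} R. Connelly, Rigidity and energy, Invent. Math. 66 (1982), 11--33.
\bibitem{CW} R. Connelly, W. Whiteley, Second-order rigidity and prestress stability for tensegrity frameworks, SIAM J. Discrete Math. 9 (1996), 453--491.
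\bibitem{CDKM} S. Conti, G. Dolzmann, B. Kirchheim, S. M\"uller, Sufficient conditions for the validity of the Cauchy-Born rule close to $SO(n)$, J. Eur. Math. Soc. 8 (2006).
\bibitem{EM} W. E, P. Ming, Cauchy-Born rule and the stability of crystalline solids: static problems, Arch. Ration. Mech. Anal. 183 (2007).
\bibitem{FMPS} M. Friedrich, E. Mainini, P. Piovano, U. Stefanelli, Characterization of optimal carbon nanotubes under stretching and validation of the Cauchy-Born rule, Arch. Ration. Mech. Anal. 231 (2019); arXiv:1706.01494.
\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002).
\bibitem{FT} G. Friesecke, F. Theil, Validity and failure of the Cauchy-Born hypothesis in a two-dimensional mass-spring lattice, J. Nonlinear Sci. 12 (2002).
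\bibitem{HO} T. Hudson, C. Ortner, On the stability of Bravais lattices and their Cauchy-Born approximations, ESAIM Math. Model. Numer. Anal. 46 (2012).
\bibitem{James} R. D. James, Objective structures, J. Mech. Phys. Solids 54 (2006).
\bibitem{Nir} L. Nirenberg, On elliptic partial differential equations, Ann. Scuola Norm. Sup. Pisa 13 (1959).
\bibitem{OT} C. Ortner, F. Theil, Justification of the Cauchy-Born approximation of elastodynamics, Arch. Ration. Mech. Anal. 207 (2013).
\bibitem{Pow} S. Power, Equilibrium stresses and rigidity for infinite tensegrities and frameworks, arXiv:2207.14369.
\bibitem{SSKorn} B. Schmidt, M. Steinbach, Korn type inequalities for objective structures, arXiv:2205.04840.
\bibitem{SS} B. Schmidt, M. Steinbach, Stability of objective structures: general criteria and applications, arXiv:2205.04849.
\end{thebibliography}
\end{document}
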